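\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newenvironment{definition}{\begin{defn}\rm}{\end{defn}}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\diamond$\medskip}

\title{A short proof of the splitting formulae\\ for the Kontsevich--Kuperberg--Thurston invariant}
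\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Lescop's splitting formulae compute the alternating sum of the degree $n$ part of the Kontsevich--Kuperberg--Thurston invariant $Z$ over $2n$ or more disjoint Lagrangian-preserving replacements of rational homology handlebodies.

We give a short proof of these formulae in full generality. A cochain map between the de Rham complexes of two handlebodies with the same Lagrangian carries the two-form that defines $Z$ to all the surgered manifolds at once, and the only remaining obstruction vanishes by symmetry. Connections with zero Pontryagin number replace trivialisations and remove the framing correction.

\medskip
\noindent{\bf Keywords:} rational homology spheres, configuration space integrals, finite type invariants, Jacobi diagrams, Lagrangian-preserving surgeries\\
{\bf A.M.S. subject classification:} 57K31, 57K16, 55R80, 57R20
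\end{abstract}

\tableofcontents

\section{Introduction}

The theory of finite type invariants of integral homology $3$-spheres goes back to Ohtsuki \cite{oht}. Le \cite{le} showed that the Le--Murakami--Ohtsuki invariant \cite{lmo} is universal among them. A second universal invariant $Z$, defined by configuration space integrals, was proposed by Kontsevich \cite{ko}. Kuperberg and Thurston \cite{kt} constructed it for rational homology spheres and computed its variation under Torelli surgeries. In \cite{split}, Lescop extended this computation to arbitrary replacements of rational homology handlebodies by others with the same Lagrangian. Her {\em splitting formulae\/} are stated below as Theorem~\ref{main}. She used them to identify the degree one part of $Z$ with the Walker invariant, and they enter Moussard's description of the finite type invariants of rational homology spheres \cite{mou}. Their counterpart for the Le--Murakami--Ohtsuki invariant is due to Massuyeau \cite{mas}.

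This article gives a short proof of Theorem~\ref{main}. The general scheme is that of \cite{kt,split}: one computes $Z$ on all the surgered manifolds with two-forms that agree wherever possible, so that most configurations cancel in the alternating sum. The whole difficulty is to produce these forms. It takes Sections~4 and~5 of \cite{split}, more than thirty pages. The proof in the book \cite[Part IV]{book} follows the same route, and we know of no other proof of the general case.

There are two obstacles. First, a trivialisation of the tangent bundle need not extend to the new handlebodies. In \cite{split}, this leads to a theory of averaged trivialisations, later called pseudo-parallelisations. Second, the forms have to be matched. In \cite{split}, they are normalised by induction on the number of handlebodies, and then extended after a delicate proof that some explicit two-cycles are null-homologous. We replace all this by three observations.
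\begin{itemize}
\item Connections always extend. Their Pontryagin numbers are real, and can be made to vanish on all the surgered manifolds simultaneously (Section~\ref{secconn}).
\item If $A$ and $B$ have the same Lagrangian, there is a cochain map $\Omega^*(A)\to\Omega^*(B)$ that is the identity near the boundary. Applied to each variable of the initial two-form, it produces matching forms, except where both points lie in the same new handlebody. No normalisation is needed (Subsections~\ref{subtransfer} and~\ref{suboff}).
\item The obstruction to filling in these last regions changes sign when the two points are exchanged, and it lies in a group on which this exchange acts trivially (Subsection~\ref{subdiag}).
\end{itemize}

Several ingredients come from earlier work. The deduction in Section~\ref{secscheme} follows \cite{kt} and \cite[Lemma~3.4]{split}, and the cobordism in Subsection~\ref{subzero} is that of \cite[Lemma~3.2]{split}. The use of a connection with a Chern--Simons correction is due to Axelrod and Singer \cite{as} and to Bott and Cattaneo \cite{bc}. Subsections~\ref{subeta} and~\ref{subpont} adapt their argument to $Z$. Shimizu \cite{shi} dispenses with trivialisations in another way, by means of vector fields. In \cite{bc}, the two-form is also viewed as the kernel of a chain homotopy, and antisymmetry is used to control it along the diagonal. Gluing formulae for such kernels appear in \cite{cmr}.

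Apart from textbook results, we only use the construction of $Z$, in the form recalled in Theorem~\ref{thback}. No lemma of \cite{split} is used.

\section{Statement of the main result}

Manifolds are smooth and oriented. Homology and cohomology have real coefficients unless otherwise stated. The projections of a product onto its factors are denoted by $\pi_1,\pi_2,\dots$

\subsection{Jacobi diagrams}

A {\em Jacobi diagram of degree $n$\/} is a trivalent graph $\Gamma$ with $2n$ vertices in which no edge joins a vertex to itself. We write $V(\Gamma)$, $E(\Gamma)$ and $H(\Gamma)$ for its sets of vertices, edges and half-edges. The group $\Aut(\Gamma)$ consists of the permutations of $H(\Gamma)$ that respect the partitions into vertices and into edges. An {\em orientation\/} of $\Gamma$ is a cyclic order of the half-edges at each vertex. The oriented diagrams of degree $n$ span, modulo the usual relations AS and IHX, a real vector space $\CA_n(\emptyset)$. Disjoint union makes $\CA(\emptyset)=\prod_n\CA_n(\emptyset)$ an algebra. Sums over diagrams run over isomorphism classes of unoriented diagrams, each of which is given an arbitrary orientation.

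\subsection{The invariant $Z$}
\label{subZ}

We follow \cite{const}. Let $M$ be a {\em $\QQ$-sphere\/}, that is, a closed $3$-manifold with the rational homology of $S^3$. Identify a neighbourhood of a point $\infty\in M$ with a neighbourhood of $\infty$ in $\RR^3\cup\{\infty\}$, so that
$$M\setminus\infty=B_M\cup(\RR^3\setminus B^3)$$
for a rational homology ball $B_M$. A structure on $T(M\setminus\infty)$ is {\em standard near $\infty$\/} if it agrees with that of $\RR^3$ outside $B_M$ and on a fixed collar of $\partial B_M$. All our trivialisations and connections on $T(M\setminus\infty)$ are standard near $\infty$.

Let $C_1(M)$ be the real blow-up of $M$ at $\infty$. Its boundary is $S^2$. Let $P:C_2(M)\to M^2$ be obtained by blowing up $(\infty,\infty)$, and then $M\times\infty$, $\infty\times M$ and the diagonal. The exchange of the two points extends to an involution $\iota$ of $C_2(M)$. The boundary $\partial C_2(M)$ contains the bundle $ST(M\setminus\infty)$ of tangent half-lines, on which $\iota$ is the antipodal map. A form $\omega$ on $C_2(M)$, or on a sphere bundle, is {\em antisymmetric\/} if $\iota^*\omega=-\omega$.

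A trivialisation $\tau$ defines a map $p_\tau:\partial C_2(M)\to S^2$. This map is given by $\tau$ on $ST(M\setminus\infty)$, by $\pi_2$ on $(M\setminus\infty)\times S^2$, by $-\pi_1$ on $S^2\times(M\setminus\infty)$, and by the limit of $(y-x)/\|y-x\|$ over $(\infty,\infty)$. Outside $ST(B_M)$, it does not depend on $\tau$. Let $\omega_{S^2}$ be the rotation-invariant two-form on $S^2$ with integral $1$. A two-form on $C_2(M)$ or on $\partial C_2(M)$ is {\em admissible\/} if it is closed, antisymmetric, and restricts to $p_\tau^*\omega_{S^2}$ on $\partial C_2(M)\setminus ST(B_M)$.

Let $\Gamma$ be an oriented Jacobi diagram. Orient its edges and order its vertices. The half-edges can then be listed edge by edge, or vertex by vertex. We make our choices so that {\em these two lists differ by an even permutation.} The order of the vertices orients the space $\breve C_\Gamma(M)$ of injections $V(\Gamma)\to M\setminus\infty$, and each edge $e$ gives a map $p_e:\breve C_\Gamma(M)\to C_2(M)$. For an admissible form $\omega$, set
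$$I_\Gamma(\omega)=\int_{\breve C_\Gamma(M)}\bigwedge_{e\in E(\Gamma)}p_e^*\omega,
\qquad
Z_n(\omega)=\sum_{\deg\Gamma=n}\frac{I_\Gamma(\omega)}{\sharp\Aut(\Gamma)}[\Gamma].$$
Let $z_n(\omega)$ be the part of this sum that comes from the connected nonempty diagrams. Put $Z(\omega)=(Z_n(\omega))_n$ and $z(\omega)=(z_n(\omega))_n$.

Let $E\to X$ be an oriented vector bundle of rank $3$, and let $\eta$ be an antisymmetric two-form on its bundle $S(E)$ of half-lines. For $\Gamma$ of degree $n\geq1$, let $\breve S_\Gamma(E)\to X$ be the bundle of injections of $V(\Gamma)$ into a fibre of $E$, up to translations and dilations. Its fibres have dimension $6n-4$, and they are oriented as in \cite{const}. Each edge gives a map $p_e:\breve S_\Gamma(E)\to S(E)$. Integration along the fibres defines a four-form on $X$ with values in $\CA_n(\emptyset)$,
$$\Phi_n(\eta)=\sum_{\substack{\deg\Gamma=n\\ \Gamma\ \mathrm{connected}}}\frac{[\Gamma]}{\sharp\Aut(\Gamma)}\int_{\breve S_\Gamma(E)/X}\ \bigwedge_{e\in E(\Gamma)}p_e^*\eta.$$

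Finally, let $W$ be a cobordism of signature zero from $B^3$ to $B_M$, so that
$$\partial W=B_M\cup(-[0,1]\times S^2)\cup(-B^3).$$
A trivialisation $\tau$, the standard trivialisation of $B^3$ and the direction of the interval trivialise $TW$ over $\partial W$. The corresponding relative Pontryagin number $p_1(\tau)$ does not depend on $W$, and it takes more than one value as $\tau$ varies \cite[Proposition~1.8]{const}.

The following statement collects the construction of $Z$, which is due to Kontsevich, Kuperberg and Thurston. Its proof is in \cite[Theorem~1.9 and Section~2]{const}.

\begin{theorem}
\label{thback}
Let $M$ be a $\QQ$-sphere.
\begin{enumerate}
\item[(a)] Every admissible form on $\partial C_2(M)$ extends to an admissible form on $C_2(M)$. The integral of an admissible form over the product of two disjoint knots is their linking number.
\item[(b)] The above integrals converge absolutely, and $Z(\omega)=\exp z(\omega)$ for every admissible form $\omega$.
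\item[(c)] Let $\omega_0$ and $\omega_1$ be admissible. Let $\eta$ be a closed antisymmetric two-form on $[0,1]\times ST(B_M)$ that restricts to $\omega_t$ on $\{t\}\times ST(B_M)$ for $t=0,1$, and that is the pull-back of $\omega_{S^2}$ over a neighbourhood of $[0,1]\times\partial B_M$. Then
$$z_n(\omega_1)-z_n(\omega_0)=\int_{[0,1]\times B_M}\Phi_n(\eta).$$
\item[(d)] There is an element $\xi\in\CA(\emptyset)$, independent of $M$ and without constant term, with the following property. If $\omega_\tau$ is an admissible form that restricts to $p_\tau^*\omega_{S^2}$ on $\partial C_2(M)$, then
$$Z(M)=Z(\omega_\tau)\exp\bigl(\tfrac14p_1(\tau)\,\xi\bigr)$$
depends only on $M$.
\end{enumerate}
\end{theorem}

Part (d) is the definition of $Z=(Z_n)_n$. Part (c) is the Stokes formula from which its invariance is derived. The right-hand side of (c) is the contribution of the face where all the vertices collide, and the other faces vanish or cancel.

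\subsection{Generalised clovers}

A {\em $\QQ$-handlebody of genus $g$\/} is a compact $3$-manifold $A$ with the rational homology of a handlebody of genus $g$. Its boundary is a connected surface of genus $g$, and the map $H_1(\partial A;\QQ)\to H_1(A;\QQ)$ is onto. The kernel $\CL_A$ of this map is the {\em Lagrangian\/} of $A$.

A {\em rational generalised clover\/} $D=(M;k;(A^i);(B^i))$ of degree $k$ consists of a $\QQ$-sphere $M$, disjoint $\QQ$-handlebodies $A^1,\dots,A^k$ in $M$, and $\QQ$-handlebodies $B^1,\dots,B^k$ with identifications $\partial B^i=\partial A^i$ such that $\CL_{B^i}=\CL_{A^i}$. Set $N=\{1,\dots,k\}$. For $I\subseteq N$, replacing $A^i$ by $B^i$ for all $i\in I$ turns $M$ into a $\QQ$-sphere $M_I$. Set
$$Z_n(D)=\sum_{I\subseteq N}(-1)^{\sharp I}Z_n(M_I).$$

\subsection{The linking number of a clover and a diagram}

Let $\Sigma^i=\partial A^i$, let $g_i$ be its genus, and let $Q^i=A^i\cup_{\Sigma^i}(-B^i)$. Since the Lagrangians agree, the Mayer--Vietoris sequence gives isomorphisms
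$$H_1(A^i;\QQ)\cong H_1(Q^i;\QQ)\qquad\mbox{and}\qquad H_2(Q^i;\QQ)\cong\CL_{A^i}.$$
The second one turns the triple intersection form of $Q^i$ into an alternating trilinear form $\CI^i$ on $\CL_{A^i}$. Choose a basis $(a^i_r)_{1\leq r\leq g_i}$ of $\CL_{A^i}$, and classes $b^i_s\in H_1(\Sigma^i;\QQ)$ with $\langle a^i_r,b^i_s\rangle_{\Sigma^i}=\delta_{rs}$. The $b^i_s$ form a basis of $H_1(A^i;\QQ)$.

Assume that $k=2n$. Let $\Gamma$ be an oriented diagram of degree $n$, and let $\sigma:V(\Gamma)\to N$ be a bijection. A {\em colouring\/} $r$ assigns an index $r(c)\in\{1,\dots,g_{\sigma(v)}\}$ to each half-edge $c$ at each vertex $v$. We then write $a_c=a^{\sigma(v)}_{r(c)}$ and $b_c=b^{\sigma(v)}_{r(c)}$. Let $e^-,e^+$ be the halves of an edge $e$, and let $v_1,v_2,v_3$ be the half-edges at a vertex $v$, in their cyclic order. With $\ell$ the linking number in $M$, set
\begin{equation}
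\label{eqell}
\ell(D;\Gamma;\sigma)=\sum_r\ \prod_{e\in E(\Gamma)}\ell(b_{e^-},b_{e^+})\prod_{v\in V(\Gamma)}\CI^{\sigma(v)}(a_{v_1},a_{v_2},a_{v_3}).
\end{equation}
This is the contraction of $\bigotimes_i\CI^i$ along the edges of $\Gamma$ defined in \cite{split}, written in bases. Let $\ell(D;\Gamma)$ be the sum of the $\ell(D;\Gamma;\sigma)$ over all the bijections $\sigma$.

\subsection{Statement of the theorem}

\begin{theorem}[Lescop {\cite[Theorem 2.4]{split}}]
\label{main}
For every $n\geq0$ and every rational generalised clover $D$ of degree $k\geq 2n$,
$$Z_n(D)=\begin{cases}
0&\mbox{if }k>2n,\\[4pt]
\displaystyle\sum_{\deg\Gamma=n}\frac{\ell(D;\Gamma)}{\sharp\Aut(\Gamma)}[\Gamma]&\mbox{if }k=2n.
\end{cases}$$
\end{theorem}

\section{Scheme of the proof of Theorem~\ref{main}}
\label{secscheme}

In this section, we deduce the theorem from Proposition~\ref{propkey}, which is proved in Sections~\ref{secconn} and~\ref{secforms}.

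Fix $D$. Choose $B_M$ so that the $A^i$ lie in $B_M$, away from the collar of $\partial B_M$. Identify a collar of $\Sigma^i$ in $A^i$ and a collar of $\Sigma^i$ in $B^i$ with $[-2,0]\times\Sigma^i$, where $\Sigma^i=\{0\}\times\Sigma^i$. These identifications define the smooth structures of the $M_I$. Set $C^i_I=B^i$ if $i\in I$, and $C^i_I=A^i$ otherwise.

For a compact manifold $X$, we give the de Rham complex $\Omega^*(X)$ its $C^\infty$ topology. A {\em cochain map\/} is a linear map that preserves degrees and commutes with $d$.

\begin{definition}
Let $A$ and $B$ be compact manifolds that share a collar of their common boundary $\Sigma$. A {\em transfer\/} from $A$ to $B$ is a continuous cochain map $T:\Omega^*(A)\to\Omega^*(B)$ such that $T1=1$, and such that $T\alpha=\alpha$ on a neighbourhood of $\Sigma$ that does not depend on $\alpha$.
\end{definition}

A continuous cochain map $T:\Omega^*(X)\to\Omega^*(X')$ acts on forms with parameters. In local coordinates $y$ on a manifold $Y$, a form on $X\times Y$ is a sum $\sum_J\alpha_J(y)\wedge dy^J$, where the $\alpha_J$ are smooth maps to $\Omega^*(X)$. Applying $T$ to the $\alpha_J(y)$ defines a continuous cochain map
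$$T\otimes1:\Omega^*(X\times Y)\to\Omega^*(X'\times Y),$$
which commutes with restriction to submanifolds of $Y$. Define $1\otimes T$ by exchanging the factors. For two such maps $T$ and $T'$, the two composites of $T\otimes1$ and $1\otimes T'$ send $\pi_1^*\alpha\wedge\pi_2^*\beta$ to $\pi_1^*T\alpha\wedge\pi_2^*T'\beta$. Since these products span a dense subspace, the two composites are equal. We denote them by $T\otimes T'$. The exchange of the factors conjugates $T\otimes T'$ to $T'\otimes T$.

\begin{proposition}
\label{propkey}
There are transfers $T_i$ from $A^i$ to $B^i$, and admissible forms $\omega_I$ on the $C_2(M_I)$, with the following properties.
\begin{enumerate}
\item[(1)] $Z(M_I)=Z(\omega_I)$.
\item[(2)] If $i\notin I$, then $\omega_I$ and $\omega_{I\cup\{i\}}$ agree on the pairs of points of $M_I\setminus A^i=M_{I\cup\{i\}}\setminus B^i$.
\item[(3)] If $i\neq j$, then $\omega_I=(T^i_I\otimes T^j_I)(\omega_\emptyset|_{A^i\times A^j})$ on $C^i_I\times C^j_I$. Here $T^i_I$ is $T_i$ if $i\in I$, and the identity otherwise.
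\end{enumerate}
\end{proposition}

With these forms, the formulae hold for each diagram separately.

\begin{lemma}
\label{lemdiag}
For every oriented Jacobi diagram $\Gamma$ of degree $n$, the sum $\sum_{I\subseteq N}(-1)^{\sharp I}I_\Gamma(\omega_I)$ is $0$ if $k>2n$, and $\ell(D;\Gamma)$ if $k=2n$.
\end{lemma}
\bp
Set $C^0_I=M\setminus(\{\infty\}\cup\bigcup_iA^i)$. For a map $\sigma:V(\Gamma)\to\{0\}\cup N$, let $J_\sigma(I)$ be the contribution to $I_\Gamma(\omega_I)$ of the configurations that send each vertex $v$ into $C_I^{\sigma(v)}$. The sum to be computed is $\sum_\sigma J_\sigma$, where $J_\sigma=\sum_I(-1)^{\sharp I}J_\sigma(I)$.

If some $i\in N$ is not a value of $\sigma$, then (2) gives $J_\sigma(I)=J_\sigma(I\cup\{i\})$, so that $J_\sigma=0$. This settles the case $k>2n$. When $k=2n$, only the bijections $\sigma:V(\Gamma)\to N$ remain. Let us show that $J_\sigma=\ell(D;\Gamma;\sigma)$ for such a bijection.

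Let $t\leq0$ be the collar coordinate. Smooth $Q^i$ by taking $\sqrt{-t}$ on $A^i$ and $-\sqrt{-t}$ on $B^i$ as a coordinate transverse to $\Sigma^i$. Then $t$ is smooth on $Q^i$ near $\Sigma^i$. Therefore, for $\alpha\in\Omega^*(A^i)$, the forms $\alpha$ and $T_i\alpha$ define together a smooth form $\widehat T_i\alpha$ on $Q^i$, and $\widehat T_i$ is a continuous cochain map. By (3), for $i\neq j$, the closed form
$$\omega^{ij}=(\widehat T_i\otimes\widehat T_j)(\omega_\emptyset|_{A^i\times A^j})$$
on $Q^i\times Q^j$ is given by $\omega_I$ on each piece $C^i_I\times C^j_I$. The closed manifold $Q=\prod_vQ^{\sigma(v)}$ is the union of the pieces $\prod_vC_I^{\sigma(v)}$, with orientation signs $(-1)^{\sharp I}$. If $i(e)\neq j(e)$ are the values of $\sigma$ at the origin and at the end of $e$, we thus have
\begin{equation}
\label{eqJ}
J_\sigma=\int_Q\ \bigwedge_{e\in E(\Gamma)}p_e^*\,\omega^{i(e)j(e)}.
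\end{equation}
This integral depends only on the cohomology classes of the $\omega^{ij}$.

Choose closed one-forms $\alpha^i_r$ on $A^i$ with $\int_{b^i_s}\alpha^i_r=\delta_{rs}$, and set $\widehat\alpha^i_r=\widehat T_i\alpha^i_r$. Since $H^2(A^i\times A^j)=H^1(A^i)\otimes H^1(A^j)$, Theorem~\ref{thback}(a) shows that $\omega_\emptyset$ is cohomologous to $\sum_{r,s}\ell(b^i_r,b^j_s)\,\pi_1^*\alpha^i_r\wedge\pi_2^*\alpha^j_s$ on $A^i\times A^j$. As $\widehat T_i\otimes\widehat T_j$ is a cochain map,
$$[\omega^{ij}]=\sum_{r,s}\ell(b^i_r,b^j_s)\,[\pi_1^*\widehat\alpha^i_r\wedge\pi_2^*\widehat\alpha^j_s].$$
Substitute this in (\ref{eqJ}) and expand. Each colouring contributes a product of one-forms $\widehat\alpha_c$, one for each half-edge $c$, listed edge by edge. By the convention of Subsection~\ref{subZ}, we may list them vertex by vertex without changing the sign. Hence
$$J_\sigma=\sum_r\ \prod_{e}\ell(b_{e^-},b_{e^+})\prod_v\int_{Q^{\sigma(v)}}\widehat\alpha_{v_1}\wedge\widehat\alpha_{v_2}\wedge\widehat\alpha_{v_3}.$$
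The form $\widehat\alpha^i_r$ has periods $\delta_{rs}=\langle a^i_r,b^i_s\rangle_{\Sigma^i}$ on the basis $(b^i_s)$ of $H_1(Q^i)$. Up to a sign that depends only on conventions, it is therefore Poincar\'e dual to the class of $H_2(Q^i)$ that corresponds to $a^i_r$. So the integral attached to $v$ is $\varepsilon\,\CI^{\sigma(v)}(a_{v_1},a_{v_2},a_{v_3})$, for a universal sign $\varepsilon$. Since $\varepsilon^{2n}=1$, we obtain (\ref{eqell}).
\eop

\noindent{\sc Proof of Theorem~\ref{main}:}
Multiply the equality of Lemma~\ref{lemdiag} by $[\Gamma]/\sharp\Aut(\Gamma)$, sum over the diagrams of degree $n$, and use (1).
\eop

\section{Preliminaries on connections}
\label{secconn}

By a {\em connection\/} on a vector bundle, we mean a Euclidean metric together with a connection that preserves it. A connection given near a closed subset of the base extends, by partitions of unity. A trivialisation $\tau$ defines a flat connection $\nabla_\tau$. The Pontryagin form of a connection $\nabla$ with curvature $F$ is $\pf(\nabla)=-\frac1{8\pi^2}\operatorname{tr}(F\wedge F)$.

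\subsection{The two-form of a connection}
\label{subeta}

Let $\nabla$ be a connection on an oriented bundle $E\to X$ of rank $3$. The cross product identifies skew endomorphisms with vectors. Thus $F$ is a two-form with values in $E$, and $\pf(\nabla)=\frac1{4\pi^2}F\cdot F$. Let $u$ be the tautological unit vector over $S(E)$. As in \cite{bc}, set
$$\eta(\nabla)=\frac1{4\pi}\Bigl(\frac12\,u\cdot(\nabla u\times\nabla u)-u\cdot F\Bigr)\in\Omega^2(S(E)).$$
This form is odd in $u$, hence antisymmetric. It is closed, because $u\cdot\nabla u=0$ and the Bianchi identity give
$$d\bigl(\tfrac12\,u\cdot(\nabla u\times\nabla u)\bigr)=u\cdot\bigl((F\times u)\times\nabla u\bigr)=F\cdot\nabla u=d(u\cdot F).$$
For a trivialisation $\tau$, the form $\eta(\nabla_\tau)$ is the pull-back of $\omega_{S^2}$ under $\tau$.

\begin{lemma}
\label{lemcw}
For each $n\geq1$, there is an element $c_n\in\CA_n(\emptyset)$ such that $\Phi_n(\eta(\nabla))=c_n\,\pf(\nabla)$ for all $E$ and $\nabla$.
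\end{lemma}
\bp
Near a point $x\in X$, choose a positive orthonormal frame whose connection form vanishes at $x$. At the points of the fibre over $x$,
$$\eta(\nabla)=\omega_{S^2}-\frac1{4\pi}(u_1F_1+u_2F_2+u_3F_3).$$
In $\bigwedge_ep_e^*\eta(\nabla)$, integration along the fibre keeps only the terms with exactly two curvature factors. So $\Phi_n(\eta(\nabla))=\sum_{r,s}m_{rs}F_r\wedge F_s$ at $x$. Here $(m_{rs})$ is a symmetric matrix with entries in $\CA_n(\emptyset)$, given by integrals over the $\breve S_\Gamma(\RR^3)$ that depend only on $n$. The group $SO(3)$ preserves $\omega_{S^2}$ and the orientation of $\breve S_\Gamma(\RR^3)$, and its action commutes with the $p_e$. Therefore $(m_{rs})$ is invariant under rotations, and it is a scalar matrix.
\eop

\subsection{Computing $Z$ with a connection}
\label{subpont}

Let $\nabla$ be a connection on $T(M\setminus\infty)$, for a $\QQ$-sphere $M$. An admissible form on $C_2(M)$ is {\em adapted\/} to $\nabla$ if it restricts to $\eta(\nabla)$ on $ST(M\setminus\infty)$. Adapted forms exist, by Theorem~\ref{thback}(a).

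Let $W$ be a cobordism of signature zero from $B^3$ to $B_M$. Near its boundary, $W$ is identified with parts of $[0,1]\times B^3$ and $[0,1]\times B_M$. There, $TW$ carries the {\em product connection\/}, which is the sum of the trivial connection along the interval and of the pull-back of the standard connection or of $\nabla$. Extend it to a connection $\nabla_W$ on $TW$, and set
$$p_1(\nabla)=\int_W\pf(\nabla_W)\in\RR.$$
By Chern--Weil theory, this number does not depend on the extension, and $p_1(\nabla_\tau)=p_1(\tau)$.

Given two connections $\nabla_0$ and $\nabla_1$, choose a connection $\widetilde\nabla$ on the rank $3$ bundle $[0,1]\times TB_M$ that is the pull-back of $\nabla_t$ near $\{t\}\times B_M$ for $t=0,1$, and that is standard near $[0,1]\times\partial B_M$. Using $\widetilde\nabla$ on a collar of $B_M$ in $W$, we get
\begin{equation}
\label{eqtrans}
p_1(\nabla_1)-p_1(\nabla_0)=\int_{[0,1]\times B_M}\pf(\widetilde\nabla).
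\end{equation}
The case $\nabla_0=\nabla_\tau$ shows that $p_1(\nabla)$ does not depend on $W$.

\begin{proposition}
\label{propconn}
If $\omega$ is adapted to $\nabla$, then $Z(M)=Z(\omega)\exp\bigl(\frac14p_1(\nabla)\,\xi\bigr)$.
\end{proposition}
\bp
Let $\omega_0$ and $\omega_1$ be adapted to $\nabla_0$ and $\nabla_1$. Apply Theorem~\ref{thback}(c) to $\eta(\widetilde\nabla)$. By Lemma~\ref{lemcw} and (\ref{eqtrans}),
$$z_n(\omega_1)-z_n(\omega_0)=c_n\bigl(p_1(\nabla_1)-p_1(\nabla_0)\bigr).$$
By (b) and (d), $z_n(\omega_\tau)+\frac14p_1(\tau)\xi_n$ is the degree $n$ part of $\log Z(M)$ for every trivialisation $\tau$. Two trivialisations with different Pontryagin numbers thus give $c_n=-\frac14\xi_n$. Now take $\nabla_0=\nabla_\tau$ and $\nabla_1=\nabla$, and exponentiate.
\eop

\subsection{Making all the Pontryagin numbers vanish}
\label{subzero}

We return to the clover $D$. Let $\nabla$ be a connection on $T(M\setminus\infty)$. For each $i$, let $\nabla^i$ be a connection on $TB^i$ that agrees with $\nabla$ on $[-2,0]\times\Sigma^i$. These connections glue to a connection $\nabla_I$ on each $T(M_I\setminus\infty)$.

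\begin{lemma}
\label{lemadd}
The difference $p_1(\nabla_{I\cup\{i\}})-p_1(\nabla_I)$ is the same for all $I\subseteq N\setminus\{i\}$.
\end{lemma}
\bp
The closed $3$-manifold $B^i\cup(-[0,1]\times\Sigma^i)\cup(-A^i)$ bounds a compact $4$-manifold $W_i$. After connected sums with $\pm\mathbb{C}P^2$, the signature of $W_i$ is zero. Fix a connection $\nabla_{W_i}$ on $TW_i$ that is the product connection given by $\nabla$ and $\nabla^i$ near $\partial W_i$. These choices do not involve $I$.

In $[0,1]\times B_{M_I}$, replace $[0,1]\times A^i$ by $W_i$. The result is a cobordism $X$ from $B_{M_I}$ to $B_{M_{I\cup\{i\}}}$. We claim that its signature is zero. By excision, and because $B_{M_I}$ has the homology of a point,
$$H_2(X,W_i)\cong H_2(B_{M_I},A^i)\cong H_1(A^i).$$
The resulting map $\delta:H_2(X)\to H_1(A^i)$ sends a surface to the curve along which it cuts $[0,1]\times\Sigma^i$. Its kernel is the image of $H_2(W_i)$. Let $\CS\subseteq\ker\delta$ be the image of $H_2(\partial W_i)$. The intersection number of $x\in H_2(X)$ with a surface of $\partial W_i$ is, up to sign, the intersection number of $\delta x$ with that surface in $\partial W_i\cong-Q^i$. Since $H_1(A^i)\to H_1(Q^i)$ is injective, Poincar\'e duality gives $\CS^\perp=\ker\delta$. In particular, $\CS$ is isotropic. Restricting a symmetric bilinear form to the orthogonal of an isotropic subspace preserves its signature. So $X$ and $W_i$ have the same signature, which proves the claim.

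If $W$ is a cobordism of signature zero from $B^3$ to $B_{M_I}$, then $H_2(W\cup X)$ is the orthogonal sum of $H_2(W)$ and $H_2(X)$. We may therefore compute $p_1(\nabla_{I\cup\{i\}})$ with $W\cup X$. On $X\setminus W_i$ we use the product connection, whose Pontryagin form vanishes because it is pulled back from a $3$-manifold. The difference in the statement is then $\int_{W_i}\pf(\nabla_{W_i})$.
\eop

\begin{proposition}
\label{propzero}
The connections $\nabla$ and $\nabla^i$ can be chosen so that $p_1(\nabla_I)=0$ for all $I\subseteq N$.
\end{proposition}
\bp
Suppose that a connection is flat on a ball with positive coordinates $(x,y,z)$, and let $(e_1,e_2,e_3)$ be a parallel positive orthonormal frame there. Let $\rho$ be a nonzero bump function in the ball, and let $\alpha=\rho\,(dz+s\,x\,dy)$, with $s\in\RR$. Change the connection form from $0$ to $\alpha e_3$. In (\ref{eqtrans}), we can use the connection form $f(t)\alpha e_3$, where $f$ goes from $0$ to $1$. Its curvature is $d(f\alpha)e_3$, so that $p_1$ changes by
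$$\frac1{4\pi^2}\int\alpha\wedge d\alpha=\frac{s}{4\pi^2}\int\rho^2\,dx\,dy\,dz.$$
This is an arbitrary real number.

We can thus modify a flat connection $\nabla_\tau$ into a connection $\nabla$ with $p_1(\nabla)=0$. For each $i$, extend $\nabla$ from the collar to a connection $\nabla^i$ on $TB^i$ that is flat on a ball disjoint from the collar. Modify $\nabla^i$ on that ball so that $p_1(\nabla_{\{i\}})=0$. All the differences in Lemma~\ref{lemadd} are then zero.
\eop

\section{Simultaneous construction of the forms}
\label{secforms}

We now prove Proposition~\ref{propkey}.

\subsection{Existence of transfers}
\label{subtransfer}

\begin{lemma}
\label{lemtransfer}
Let $A$ and $B$ be $\QQ$-handlebodies that share a closed collar of their common boundary $\Sigma$. If $\CL_A=\CL_B$, then there is a transfer from $A$ to $B$.
\end{lemma}
\bp
Choose a Riemannian metric on $A$. The Hodge decomposition for compact manifolds with boundary \cite[Chapter~2]{sch} provides a graded $L^2$-orthogonal splitting of the space of smooth forms
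$$\Omega^*(A)=\CH\oplus d\Omega^*(A)\oplus\CK,\qquad\mbox{with}\quad\CH\oplus d\Omega^*(A)=\ker d.$$
By orthogonality, the summands are closed in the Fr\'echet space $\Omega^*(A)$. Let $\Pi$ be the projection onto $\CH$. Let $h$ be the inverse of $d:\CK\to d\Omega^*(A)$, extended by zero on $\CH\oplus\CK$. These two maps are continuous by the open mapping theorem, and they satisfy
$$\Pi+dh+hd=1,\qquad\Pi d=0.$$

Since $\CH\cong H^*(A)$, this space has a basis made of the function $1$ and of closed one-forms. Such a one-form $\alpha$ vanishes on $\CL_A=\CL_B$, so its class in $H^1(\Sigma)$ is the restriction of the class of a closed form $\beta$ on $B$. On the collar, $\alpha=\beta+df$ for a function $f$, which we extend to $B$. Sending $\alpha$ to $\beta+df$, and $1$ to $1$, defines a linear map $\lambda$ from $\CH$ to the closed forms of $B$ that changes nothing on the collar.

Let $\chi$ be a function on the collar that equals $1$ near $\Sigma$ and $0$ near the other end. Set
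$$T\alpha=\lambda(\Pi\alpha)+d(\chi\,h\alpha)+\chi\,hd\alpha,$$
where the last two terms are extended by zero to $B$. The map $T$ is continuous, $T1=1$, and $dT\alpha=d(\chi\,hd\alpha)=Td\alpha$. On the interior of $\chi^{-1}(1)$, we have $T\alpha=\Pi\alpha+dh\alpha+hd\alpha=\alpha$.
\eop

Let $A^i_-$ and $B^i_-$ be obtained from $A^i$ and $B^i$ by removing $(-1,0]\times\Sigma^i$. They share the collar $[-2,-1]\times\Sigma^i$, and they have the same Lagrangian. Fix a transfer $T_i$ from $A^i_-$ to $B^i_-$. Extended by the identity on $[-1,0]\times\Sigma^i$, it is also a transfer from $A^i$ to $B^i$.

\subsection{Transporting the form}
\label{suboff}

Choose the connections as in Proposition~\ref{propzero}, and let $\omega$ be any admissible form on $C_2(M)$ adapted to $\nabla$. For $I\subseteq N$, set
$$O_I=C_1(M)\setminus\bigcup_{i\in I}A^i_-=C_1(M_I)\setminus\bigcup_{i\in I}B^i_-.$$
For $i\in I$, let $K^i$ be the compact subset $P^{-1}(B^i_-\times B^i_-)$ of $C_2(M_I)$. On the open set $C_2(M_I)\setminus\bigcup_{i\in I}K^i$, define
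\begin{equation}
\label{eqdef}
\omega'_I=\begin{cases}
\omega&\mbox{when both points lie in }O_I,\\
(T_i\otimes1)\,\omega&\mbox{on }B^i_-\times O_I,\quad i\in I,\\
(1\otimes T_j)\,\omega&\mbox{on }O_I\times B^j_-,\quad j\in I,\\
(T_i\otimes T_j)\,\omega&\mbox{on }B^i_-\times B^j_-,\quad i,j\in I,\ i\neq j.
\end{cases}
\end{equation}
The operators act on the restrictions of $\omega$ to $A^i_-\times O_I$, $O_I\times A^j_-$ and $A^i_-\times A^j_-$. These products avoid the diagonal, so the restrictions are smooth forms on them.

Each $T_i$ is the identity near $\partial B^i_-$, and $T_i\otimes T_j$ is the composite of $T_i\otimes1$ and $1\otimes T_j$ in either order. The four formulae therefore agree near the common boundaries of their domains, and $\omega'_I$ is smooth. It is closed because the operators are cochain maps. It is antisymmetric because $\omega$ is, and because (\ref{eqdef}) treats the two points alike.

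On $A^i_-\times\partial C_1(M)$, the form $\omega$ is $\pi_2^*\omega_{S^2}$. Since $T_i1=1$, the form $\omega'_I$ is $\pi_2^*\omega_{S^2}$ on $B^i_-\times\partial C_1(M_I)$. By antisymmetry and by the first line of (\ref{eqdef}), $\omega'_I$ has the boundary values of a form adapted to $\nabla_I$ wherever it is defined.

\subsection{Extending the form}
\label{subdiag}

Fix $i\in N$. Write $\mathring B=\Int(B^i)$, and let $\Delta$ be the diagonal of $\mathring B^2$. Let $U^i$ be the blow-up of $\mathring B^2$ along $\Delta$. It is a manifold with boundary $ST(\mathring B)$. For every $I$ that contains $i$, it is an open neighbourhood of $K^i$ in $C_2(M_I)$. By (\ref{eqdef}), the restriction $\omega'$ of $\omega'_I$ to $U^i\setminus K^i$ is the same for all these $I$.

\begin{lemma}
\label{lemext}
There is a closed antisymmetric two-form $\omega^i$ on $U^i$ that restricts to $\eta(\nabla^i)$ on $\partial U^i$, and that equals $\omega'$ outside a compact subset of $U^i$ containing $K^i$.
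\end{lemma}
\bp
Consider the complex of the compactly supported forms on $U^i$ whose pull-back to $\partial U^i$ is zero. Its cohomology is $H^*_c(U^i,\partial U^i)=H^*_c(\mathring B^2\setminus\Delta)$. In the exact sequence
$$H^2_c(\Delta)\longrightarrow H^3_c(\mathring B^2\setminus\Delta)\longrightarrow H^3_c(\mathring B^2),$$
the last group is zero by the K\"unneth formula, because $H^q_c(\mathring B)\cong H_{3-q}(B^i)$ vanishes for $q\leq1$. The sequence is natural with respect to $\iota$, and $\iota$ is the identity on $\Delta$. Therefore {\em $\iota^*$ is the identity on $H^3_c(U^i,\partial U^i)$.}

Extend $\eta(\nabla^i)$ to an arbitrary two-form $\theta$ on $U^i$. Let $\rho$ be a compactly supported function on $U^i$ that equals $1$ near $K^i$, and set
$$\phi=\tfrac12(1-\iota^*)\bigl(\rho\,\theta+(1-\rho)\,\omega'\bigr).$$
This form has all the required properties, except that it may not be closed. Since $\omega'$ and $\eta(\nabla^i)$ are closed, $d\phi$ belongs to the above complex. Its class satisfies
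$$[d\phi]=\iota^*[d\phi]=-[d\phi].$$
So $d\phi=d\psi$ for a form $\psi$ of that complex, and $\omega^i=\phi-\frac12(\psi-\iota^*\psi)$ is as required.
\eop

\noindent{\sc Proof of Proposition~\ref{propkey}:}
For $i\in I$, the open sets $U^i$ of $C_2(M_I)$ are disjoint. Let $\omega_I$ be $\omega^i$ on each of them, and $\omega'_I$ elsewhere. By Lemma~\ref{lemext} and Subsection~\ref{suboff}, $\omega_I$ is an admissible form adapted to $\nabla_I$, and $\omega_\emptyset=\omega$.

Property (1) follows from Propositions~\ref{propconn} and~\ref{propzero}. For (2), consider two points outside $A^i$. If both lie in $\Int(B^j)$ for some $j\in I$, then both forms are given by $\omega^j$ at this pair. Otherwise, they are given by the same line of (\ref{eqdef}). Finally, for $i\neq j$, the product $C^i_I\times C^j_I$ meets none of the open sets on which $\omega'_I$ was modified, and (\ref{eqdef}) gives (3).
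\eop

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The group $H^3_c(U^i,\partial U^i)$ is not zero in general. It is isomorphic to $H^2_c(\Delta)\cong H_1(B^i)$, and its $g_i$ dimensions correspond to the $g_i$ explicit cycles of \cite[Subsection~5.3]{split}. Only its antisymmetric part vanishes, and this is why no such cycle has to be constructed here.
\end{remark}

\end{document}
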